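\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\e}{\epsilon}
\newcommand{\F}{\mathbb{F}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{remk}{Remark}

\begin{document}

\title[Generation by a Sylow $2$-subgroup and one element]{Generating a group of Lie type by \\ a Sylow $2$-subgroup and one element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burness and Guralnick proved that a finite simple group of Lie type is generated by a Sylow $2$-subgroup and a suitable conjugate of any given nontrivial element. We give a shorter and more elementary proof, which uses no fixed point ratio bounds, no general classification of subgroups of odd index and no computer calculations. In odd characteristic, the main step places a commutator of two involutions in the unipotent radical of a parabolic subgroup.
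\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $G$ be a finite nonabelian simple group. Guralnick \cite{Gur} showed that a Sylow $2$-subgroup and a well chosen involution generate $G$. For groups of Lie type in characteristic $p$, Breuer and Guralnick \cite[Proposition 2.3]{BrG} proved that every nontrivial conjugacy class contains an element which generates $G$ together with a given Sylow $p$-subgroup. Burness and Guralnick \cite{BuG} then showed that the prime $2$ works in every characteristic. Our purpose is to give a new proof of their theorem.

\begin{theorem}[Burness--Guralnick]\label{t:main}
Suppose $P$ is a Sylow $2$-subgroup of a finite simple group $G$ of Lie type. If $1 \ne x \in G$, then $G = \la P, x^g \ra$ for some $g \in G$.
\end{theorem}

As explained in \cite{BuG}, the results of \cite{BrG} on alternating and sporadic groups then give the following.

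\begin{corol}
For each prime $r$ dividing the order of a finite nonabelian simple group $G$, some Sylow $2$-subgroup and some Sylow $r$-subgroup together generate $G$.
\end{corol}

The proof in \cite{BuG} lists the maximal overgroups of $P$, using the classification of primitive groups of odd degree \cite{Kantor,LS}, and shows that they do not cover the class of $x$. This requires several sets of fixed point ratio estimates and a number of machine computations. We work in the other direction, constructing root subgroups inside $\la P,x^g\ra$. The outcome is the following stronger statement.

\begin{theorem}\label{t:main2}
Let $G$ be a finite simple group of Lie type over $\F_q$, with $q$ odd, other than
\begin{equation}\label{e:list}
{\rm L}_2(q),\;\; {\rm L}_3(q),\;\; {\rm U}_3(q),\;\; {}^2G_2(q)',\;\; {\rm L}_4(3),\;\; \Omega_7(3),\;\; {\rm P\Omega}_8^-(3).
\end{equation}
If $x \in G$ has prime order, then there is a $2$-subgroup $S$ and an involution $z \in S$ such that $G = \la S, [z,z^x] \ra$.
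\end{theorem}

Here $z$ is the central involution of a root subgroup $K \cong {\rm SL}_2$. It is also central in a Levi factor $L$ of a parabolic subgroup $QL$. We first arrange for $z^x$ to lie in $QL$ without commuting with $z$, so that $u = [z,z^x]$ is a nontrivial element of $Q$. From then on $x$ plays no role. We choose a $2$-subgroup of $L$ under which $u$ generates the module $Q/[Q,Q]$, and adjoin an element of $K$ of order $4$. With $u$, this gives a group containing $Q$ and its opposite, and these generate $G$.

\begin{remk}
We comment on the ingredients and their origins.
\begin{itemize}
\item[(a)] Theorem \ref{t:main2} needs only the basic structure theory of groups of Lie type \cite{Carter,GLS} and Dickson's theorem on two transvections. In particular, it is independent of the classification of finite simple groups. Lists of maximal subgroups are used only for the groups in \eqref{e:list} and the Tits group.
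\item[(b)] The case of even characteristic is due to Breuer and Guralnick. We keep their reduction to parabolic subgroups, and replace their case analysis by a length argument of Abramenko and Brown \cite{AB}.
\item[(c)] The use of $K$ and $z$ to study groups in odd characteristic goes back to Aschbacher \cite{Asch}. Lemma \ref{l:trace} is close to the results of Ellers and Gordeev \cite{EG} on conjugacy classes meeting Bruhat cells. Its proof is a modular version of the trace method for generalized polygons in \cite{Benson,TTV}.
\item[(d)] Writing $x$ as the product of a $2$-element and a generator of a torus, as in Proposition \ref{p:low}, is an idea used in \cite{BuG} for ${\rm L}_n(3)$. We choose the two tori in the manner of \cite{MSW}. For ${\rm L}_2(11)$ and the Ree groups we use a crude form of the counting argument in \cite{BrG,BuG}.
\end{itemize}
\end{remk}

By Sylow's theorem, Theorem \ref{t:main} says that $G = \la S,x\ra$ for some $2$-subgroup $S$. So we may assume that $x$ has prime order, replace $x$ by its image under an automorphism, and work in any convenient quasisimple cover of $G$. Groups act on the right.

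\section{Groups in even characteristic}\label{s:even}

\begin{prop}\label{p:even}
Theorem \ref{t:main} holds in characteristic $2$, except possibly for ${\rm Sp}_4(2)'$ and $G_2(2)'$.
\end{prop}

\begin{proof}
First assume $G \ne {}^2F_4(2)'$ and let $B$ be the Borel subgroup containing $P$. By a lemma of Tits \cite[(1.6)]{Seitz}, every proper overgroup of $P$ lies in a proper parabolic subgroup containing $B$. Choose $y \in x^G$ in a Bruhat cell $BwB$ with the length $l(w)$ as large as possible. Then $w \ne 1$, since $\la x^G \ra \not\leqs B$.

Suppose $y$ lies in a proper parabolic subgroup containing $B$. Then the set $I$ of simple reflections occurring in $w$ is proper, so some simple reflection $s \notin I$ fails to commute with a member of $I$. The stabilizer in $\la I \ra$ of the simple root of $s$ is generated by the members of $I$ commuting with $s$, so $sw \ne ws$. The exchange condition now gives $l(sws) = l(w)+2$. But then a conjugate of $y$ lies in $sBwBs \subseteq BswsB$, a contradiction. Hence $G = \la P,y\ra$.

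For ${}^2F_4(2)'$, the maximal overgroups of $P$ are the intersections with the two maximal parabolic subgroups of ${}^2F_4(2)$ containing $P$ (see \cite{Atlas}). So it suffices to run the same argument in ${}^2F_4(2)$.
\end{proof}

The two omitted groups are ${\rm L}_2(9)$ and ${\rm U}_3(3)$, which are treated in Section \ref{s:small}.

\section{Groups in odd characteristic}\label{s:odd}

Here we prove Theorem \ref{t:main2}. Let $q$ be a power of an odd prime $p$. We take $G$ to be ${\rm SL}_n(q)$, ${\rm SU}_n(q)$ or ${\rm Sp}_n(q)$ with $n \geqs 4$, or $\Omega_n^{\e}(q)$ with $n \geqs 7$, or a simply connected exceptional group, where $G/Z(G)$ is not in \eqref{e:list}. The natural module of a classical group is denoted by $V$. Fix $x \in G$ of prime order $r$ modulo $Z(G)$.

\subsection{Preliminaries}

Let $T \leqs B$ be a maximally split torus and a Borel subgroup of $G$. Roots are those of the $BN$-pair (of type $BC$ for unitary groups of odd dimension), and $X_\beta$ is the root subgroup for $\beta$. Let $\rho$ be the highest root and $k = \F_q$, except that for ${}^3D_4(q)$ we take $\rho$ to be the highest short root and $k = \F_{q^3}$. Put $X = X_\rho$ and identify $K = \la X_\rho, X_{-\rho}\ra$ with ${\rm SL}_2(k)$, so that $X$ is upper unitriangular. Set
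\[
h_t = \begin{pmatrix} t^{-1} & 0 \\ 0 & t \end{pmatrix}, \qquad
\sigma_t = \begin{pmatrix} 0 & t \\ -t^{-1} & 0 \end{pmatrix}, \qquad z = h_{-1}.
\]
The \emph{level} of a root $\beta$ is $\la \beta,\rho^\vee\ra$. Let $Q_i$ be generated by the root subgroups of level at least $i$, and let $L$ be generated by $T$ and the root subgroups of level $0$. With $Q = Q_1$, we obtain a parabolic subgroup $R = QL$. The following facts are standard consequences of the Chevalley relations (see \cite[Chapter 2]{GLS}).
\begin{itemize}
\item[(a)] $L$ centralizes each $h_t$ and induces diagonal automorphisms on $K$. Each $\sigma_t$ conjugates $Q$ to its opposite, and these two groups generate $G$.
\item[(b)] $Q_2 = [Q,Q]$ and $C_Q(z) = X$. The quotient $M = Q/Q_2$ is a $k$-space, and is the direct sum of the images $M_\beta$ of the root subgroups of level $1$.
\item[(c)] $h_t$ acts on $M$ as the scalar $t$, or as $t^{q^2+q-1}$ if $G = {}^3D_4(q)$. So $z$ inverts $M$.
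\item[(d)] If $G \ne {}^3D_4(q)$, then $Q_2 = X$ and commutation induces a nonzero $k$-bilinear map $M \times M \to X$.
\end{itemize}
For $u \in Q$, write $\bar u$ for its image in $M$ and $u_\beta$ for the component of $\bar u$ in $M_\beta$.

If $G \ne {\rm SL}_n(q)$, then exactly one simple root $\alpha$ has nonzero level, and its level is $1$. We call $u \in Q$ \emph{good} if $u_\alpha \ne 0$. If $G = {\rm SL}_n(q)$, then $R$ is the stabilizer of a $1$-space $\omega$ and a hyperplane $Y \supset \omega$, and we call $u \in Q$ \emph{good} if it acts nontrivially on both $Y$ and $V/\omega$. Theorem \ref{t:main2} follows at once from the next two propositions.

\begin{prop}\label{p:A}
There is a conjugate $y$ of $x$ such that $[z,z^y]$ is a good element of $Q$.
\end{prop}

\begin{prop}\label{p:B}
If $u \in Q$ is good, then $G = \la S,u\ra$ for some $2$-subgroup $S$ containing $z$.
\end{prop}

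For the second of these we need Dickson's theorem \cite[Theorem 2.8.4]{Gor} (see also \cite{Flavell}): if $|k| \ne 9$ and $ab \in k^\times$ generates the field $k$, then $\left(\begin{smallmatrix} 1 & a \\ 0 & 1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix} 1 & 0 \\ b & 1\end{smallmatrix}\right)$ generate ${\rm SL}_2(k)$.

\begin{lem}\label{l:gen}
Let $u \in Q$ and let $S_0$ be a $2$-subgroup of $L$.
\begin{itemize}
\item[{\rm (i)}] If $\la S_0,u\ra \cap X \ne 1$, then $K \leqs \la S,u\ra$ for some $2$-group $S$ with $\la S_0,z\ra \leqs S \leqs KS_0$.
\item[{\rm (ii)}] If $K \leqs H \leqs G$, then the image of $H \cap Q$ in $M$ is a $k$-subspace. If this image is $M$, then $H = G$.
\item[{\rm (iii)}] If $G \ne {}^3D_4(q)$ and $\bar u$ generates $M$ as a $kS_0$-module, then $G = \la S,u\ra$ for some $2$-subgroup $S$ containing $z$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $D$ be the Sylow $2$-subgroup of $\{h_t : t \in k^\times\}$. By (a) we have $[\sigma_t,S_0] \leqs D$, so $S = S_0D\la \sigma_t\ra$ is a $2$-group for every $t$. For some $a \ne 0$ independent of $t$, the group $\la S,u\ra$ contains
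\[
\begin{pmatrix} 1 & a \\ 0 & 1\end{pmatrix} \quad \mbox{and its conjugate} \quad \begin{pmatrix} 1 & 0 \\ -a/t^2 & 1\end{pmatrix}.
\]
Choose $t$ so that $a/t$ generates $k^\times$. Then $-(a/t)^2$ lies in no proper subfield, and Dickson's theorem applies unless $|k|=9$. In that case $D$ contains every $h_t$ and acts irreducibly on $X$, so again $\la S,u\ra$ contains $\la X,X^{\sigma_t}\ra = K$.

(ii) The scalars in (c) generate $k$ as a ring (for ${}^3D_4(q)$ they include $\F_q^\times$, and hence all nonzero squares). This gives the first claim. If the image is $M$, then $Q \leqs H$ by (b), and $H = G$ by (a).

(iii) By (d), two $S_0$-conjugates of $u$ have a nontrivial commutator in $X$. Now apply (i) and (ii).
\end{proof}

\subsection{Commutators of involutions}

In this subsection we prove Proposition \ref{p:A}. For the next three lemmas, assume $G \ne {\rm SL}_n(q)$.

Call the cosets of $R$ \emph{points}, let $\omega$ be the point $R$ and let $\Lambda$ be its orbit under $\la X_\alpha,X_{-\alpha}\ra$. The images of $\Lambda$ under $G$ are \emph{lines}. An \emph{edge} is a pair of distinct points on a line. The resulting graph is connected, since $G = \la R,X_{-\alpha}\ra$.

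The group $X_\alpha$ is regular on $\Lambda \setminus \{\omega\}$ and is inverted by $z$, while all other positive root subgroups fix $\Lambda$ pointwise. So $u \in Q$ is good if and only if it acts nontrivially on $\Lambda$. The lines through $\omega$ are the images of $\Lambda$ under $L$. Hence each of them is stabilized by $Q\la z\ra$ and has exactly two fixed points under any $Q$-conjugate of $z$.

\begin{lem}\label{l:sep}
If $\mu,\nu$ are distinct neighbours of $\omega$, then some $Q$-conjugate of $z$ fixes $\mu$ and moves $\nu$.
\end{lem}

\begin{proof}
Let $\Lambda_1,\Lambda_2$ be lines joining $\omega$ to $\mu,\nu$, respectively. As $Q$ is transitive on $\Lambda_1 \setminus\{\omega\}$, some $z_1 \in z^Q$ fixes $\mu$. Suppose it also fixes $\nu$, so $\Lambda_1 \ne \Lambda_2$. By the Bruhat decomposition of $L$, we may assume that $\Lambda_1 = \Lambda$ and $\Lambda_2 = \Lambda^w$ with $w$ in the Weyl group of $L$. Then $w$ does not fix $\alpha$, so $X_\alpha^w \leqs Q$ is trivial on $\Lambda_1$ and regular on $\Lambda_2 \setminus \{\omega\}$. Conjugate $z_1$ by a nontrivial element of this group.
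\end{proof}

\begin{lem}\label{l:edge}
If some edge meets its image under $x$ in exactly one point, then the conclusion of Proposition \ref{p:A} holds.
\end{lem}

\begin{proof}
After conjugating $x$ we have $\{\omega,\mu\}^x = \{\omega,\nu\}$ with $\mu \ne \nu$. By Lemma \ref{l:sep}, we may also assume that $z$ fixes $\mu$ and moves $\nu$. Then $z^x$ stabilizes a line $\Lambda'$ on which its fixed points are precisely $\omega$ and $\nu$. In particular $z^x \in R$, and since $z$ is central in $R$ modulo $Q$ we get $[z,z^x] \in Q$. Now $z$ stabilizes $\Lambda'$, fixes $\omega$ and moves $\nu$, so $z$ and $z^x$ do not commute on $\Lambda'$. Finally, conjugate by an element of $L$ taking $\Lambda'$ to $\Lambda$.
\end{proof}

\begin{lem}\label{l:trace}
Some point is fixed by $x$ or is sent by $x$ to a neighbour.
\end{lem}

\begin{proof}
Consider the permutation module over $\F_p$ on the chambers, that is, on the cosets of $B$. For $w$ in the Weyl group, let $A_w$ send each chamber to the sum of the chambers in relative position $w$. These operators commute with $G$. Modulo $p$, the Hecke algebra relations for a simple reflection $s$ read
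\[
A_w(1+A_s) = \begin{cases} A_w + A_{ws} & \mbox{if $l(ws)>l(w)$,} \\ 0 & \mbox{otherwise.} \end{cases}
\]
Let $\pi$ be the product of all the $1+A_s$, in any order. If $w \ne 1$, then $A_w\pi$ is a combination of operators $A_v$ with $l(v)>l(w)$. So $A_w\pi^m = 0$ for a large power $m$ of $p$. The all-ones matrix $J = \sum_w A_w$ satisfies $JA_s = 0$, whence $J = J\pi^m = \pi^m$. Therefore
\[
{\rm tr}(x\pi)^m = {\rm tr}(x^mJ) = |G:B| = 1 \quad \mbox{in $\F_p$},
\]
and $x\pi$ has a nonzero diagonal entry. Thus some chamber is joined to its image under $x$ by a gallery in which no type is repeated. Along this gallery, the point $Rg$ of a chamber $Bg$ changes only at a step of type $\alpha$, where it moves to a neighbour.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:A}]
\emph{Case 1: $G \ne {\rm SL}_n(q)$.} If $x$ fixes a point, then by connectedness some fixed point has a neighbour that is moved, and Lemma \ref{l:edge} applies. So assume $x$ fixes no point. By Lemma \ref{l:trace} there is an edge $\{\mu,\mu^x\}$. If $r$ is odd then $\mu^{x^2} \ne \mu$, and Lemma \ref{l:edge} applies again.

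This leaves $r=2$. Here $x$ interchanges $\mu$ and $\mu^x$, and we claim that $G$ is symplectic. All involutions of ${}^3D_4(q)$ are conjugate to $z$ (see \cite[Table 4.5.1]{GLS}), so they fix points. In the other exceptional groups and in the orthogonal groups, the points can be viewed as the $1$-spaces of long root vectors in the adjoint module over $\F_q$, and a line consists of all the $1$-spaces in a $2$-space. As $x^2$ acts trivially, $x$ has an eigenvector in $\mu+\mu^x$ and so fixes a point. In a unitary group, $\mu+\mu^x$ is a totally isotropic $2$-space of $V$. The scalar $x^2$ has order dividing $q+1$ and so is a square in $\F_{q^2}$, and again $x$ fixes a point. So $G = {\rm Sp}_n(q)$, $x^2=-1$ and $x$ preserves a totally isotropic $2$-space. We handle this in Case 3.

\emph{Case 2: $G = {\rm SL}_n(q)$.} We use the argument of Lemma \ref{l:edge} in $V$ and $V^*$ simultaneously. Suppose that, after conjugating $x$, there are distinct $1$-spaces $\omega,\mu,\nu$ in $Y$ and distinct hyperplanes $Y,Y_1,Y_2$ containing $\omega$ such that
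\begin{equation}\label{e:flag}
\{\omega,\mu\}^x = \{\omega,\nu\}, \qquad \{Y,Y_1\}^x = \{Y,Y_2\}.
\end{equation}
Choose a hyperplane $Y'$ containing $\mu$ but neither $\omega$ nor $\nu$, and a vector $w \in Y_1 \setminus (Y \cup Y_2)$. Conjugating by $R$, we may assume that $z$ is $-1$ on $\omega + \la w\ra$ and $1$ on $Y \cap Y'$. Then $z$ fixes $\mu$ and $Y_1$, and moves $\nu$ and $Y_2$. As before, $z^x \in R$ and $[z,z^x] \in Q$ acts nontrivially on $\omega+\nu \subset Y$. Dually, it acts nontrivially on $V/\omega$, so it is good.

Now $x$ is semisimple or a scalar multiple of a unipotent element. Suppose it has at least two eigenvalues in $\F_q$, counted with multiplicity. Since $n \geqs 4$, its rational canonical form shows that a conjugate of $x$ fixes $\omega$ and $Y$ and is nonscalar on $Y/\omega$. This conjugate moves a $1$-space in $Y$ and a hyperplane containing $\omega$, which gives \eqref{e:flag}.

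Otherwise $x$ fixes at most one $1$-space and at most one hyperplane. We may then assume that $\omega$ is not fixed and lies in no fixed hyperplane, and that $Y$ contains $\omega^x$ and $\omega^{x^{-1}}$. If $r$ is odd, then \eqref{e:flag} holds with $\mu = \omega^{x^{-1}}$ and $Y_1 = Y^{x^{-1}}$. If $r=2$, then $x^2$ is a nonsquare scalar.

\emph{Case 3: the remaining elements with $r=2$.} Here $x^2 = \lambda$ is a scalar and $x$ has no eigenvector in $V$. In the linear case, write
\[
V = \la v,w,vx,wx\ra \oplus V',
\]
where the first summand has dimension $4$ and $V'$ is $x$-invariant. We may assume that $z$ is $-1$ on $\la v,w\ra$ and $1$ on $\la vx,wx+v\ra \oplus V'$, that $\omega = \la v\ra$ and that $Y = \la v,vx,wx\ra \oplus V'$.

We can arrange the same in the symplectic case, with $Y = v^\perp$. Indeed, choose $v \ne 0$ with $(v,vx)=0$, and then $w$ with $(v,w)=1$ and $(vx,w)=0$. Adding $t\,vx$ to $w$ adds $2t$ to $(w,wx)$, so we may take $(w,wx)=1$. Then $\la v,w\ra$ and $\la vx,wx+v\ra$ are perpendicular hyperbolic planes, and we let $V'$ be the orthogonal complement of their sum.

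In both cases $z^x$ centralizes $\la v\ra \oplus V'$, negates $vx$ and $wx$, and sends $w$ to $w+2\lambda^{-1}vx$. So $z^x \in R$, and $u = [z,z^x] \in Q$ acts by
\[
wx \mapsto wx-4v, \qquad w \mapsto w+4\lambda^{-1}vx.
\]
Thus $u$ is good in the linear case. In the symplectic case $\bar u \ne 0$ and $L$ is transitive on $M \setminus \{0\}$, so an $L$-conjugate of $u$ is good.
\end{proof}

\subsection{Exceptional groups}

We now turn to Proposition \ref{p:B}, noting that $u$ may be replaced by any $L$-conjugate. Recall that ${\rm SL}_2(p)$ contains a quaternion group of order $8$, whose $\F_p$-span is the full $2 \times 2$ matrix algebra.

\begin{lem}\label{l:ex}
Proposition \ref{p:B} holds for the exceptional groups.
\end{lem}

\begin{proof}
Apart from the last case, we verify the hypothesis of Lemma \ref{l:gen}(iii).

First suppose $G$ has rank at least $4$. Define the \emph{degree} of a root $\beta$ to be $\la \beta,\alpha^\vee\ra$, so only $\alpha$ has degree $2$. If $\beta$ has level $1$ and degree $1$, then $\beta-\alpha$ is a root of level $0$ and degree $-1$. Since $u_\alpha \ne 0$, conjugation by $X_{\beta-\alpha}$ changes $u_\beta$ at will, and it does not affect the other components of positive degree. So we may assume that all components of $\bar u$ of positive degree are nonzero. Let $T_2$ be the Sylow $2$-subgroup of $T$.

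\emph{The groups $E_6(q)$, $E_7(q)$ and $E_8(q)$.} For distinct roots $\beta,\beta'$ of level $1$, there is a root $\gamma$ with $\la \beta-\beta',\gamma^\vee\ra$ odd. Indeed, $\gamma = \beta$ will do unless $\beta \perp \beta'$. In that case $(\beta-\beta')/2$ has square length $1$ (roots having square length $2$), whereas nonzero weights have square length at least $4/3$. So the $1$-spaces $M_\beta$ afford distinct characters of $T_2$. The longest element $w$ of the Weyl group of $L$ sends $\alpha$ to $\rho-\alpha$, and hence sends level $1$ roots of degree $d$ to roots of degree $1-d$. Therefore $\bar u$ generates $M$ under a Sylow $2$-subgroup of $T.\la w\ra$.

\emph{The groups $F_4(q)$ and ${}^2E_6(q)$.} The long roots of level $0$ form three orthogonal pairs $\pm\gamma_i$, giving commuting subgroups $K_i \cong {\rm SL}_2(q)$. We have $M = M_0 \oplus M_1 \oplus M_2 \oplus M_3$, where $M_0$ corresponds to the roots $\frac12(\rho\pm\gamma_1\pm\gamma_2\pm\gamma_3)$ and $M_i$ to the roots $\frac12(\rho\pm\gamma_i)$. Here $M_0$ is the tensor product of the natural modules for the $K_i$. For $i \geqs 1$, the summand $M_i$ is the natural module for $K_i$ (extended to $\F_{q^2}$ in the twisted case), and it is centralized by the other two factors.

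Let $S_0$ be a Sylow $2$-subgroup of $TK_1K_2K_3$ containing $T_2$. It contains a quaternion subgroup of each $K_i$, and in the twisted case $T_2$ is irreducible on each short root space $\F_{q^2}$. So the four summands are irreducible $kS_0$-modules, and the central involutions of the $K_i$ distinguish them. Each summand involves a root of positive degree, so $\bar u$ generates $M$.

\emph{The groups $G_2(q)$.} Let $\delta$ be the other simple root, so $M$ has a basis indexed by the roots $\alpha+i\delta$ with $0 \leqs i \leqs 3$. An element of $L \cong {\rm GL}_2(q)$ with eigenvalues $a,b$ has eigenvalues $a^2/b$, $a$, $b$, $b^2/a$ on $M$. A Sylow $2$-subgroup $S_0$ of $L$ contains an element for which $a/b$ has order $4$, so $M$ is multiplicity-free. It also contains a quaternion group whose central involution inverts $M$, so all submodules have even dimension. Hence there are at most two proper nonzero submodules, each of dimension $2$.

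The first three coordinates of $\bar u^{x_\delta(t)}$ are polynomials in $t$ of degrees exactly $0$, $1$ and $2$. So any three of these $q$ vectors are linearly independent, and each proper submodule contains at most two of them. If $q \geqs 5$, it follows that one of them generates $M$. The same holds for $q=3$, since then $M_{\alpha+\delta} \oplus M_{\alpha+2\delta}$ is one of the submodules and it contains none of these vectors.

\emph{The groups ${}^3D_4(q)$.} Again let $\delta$ be the other simple root, which is now long. The group $\la X_\delta,X_{-\delta}\ra \cong {\rm SL}_2(q)$ acts naturally on $M = M_\alpha \oplus M_{\alpha+\delta} = k^2$. Let $S_0$ be generated by $z$ and a quaternion subgroup of ${\rm SL}_2(p)$, and put $A = \la u^{S_0}\ra$. Then $A$ has elements with images $(b,0)$ and $(0,b)$ for some $b \ne 0$, and their commutator is $x_\rho(\pm 2b^{q+q^2})$ modulo $Q_3$. So $(A \cap Q_2)/(A \cap Q_3)$ is nontrivial, and it is centralized by $z$. By coprime action $A \cap X = C_A(z) \ne 1$. Now apply parts (i) and (ii) of Lemma \ref{l:gen}.
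\end{proof}

\subsection{Classical groups}

Write $V = V_0 \oplus V_1$, where $V_0 = C_V(z)$ and $V_1 = [V,z]$, and set $m = \dim V_0$. Thus $m = n-4$ for orthogonal groups and $m = n-2$ otherwise.

\begin{lem}\label{l:cl}
Proposition \ref{p:B} holds for the classical groups.
\end{lem}

\begin{proof}
Once more we use Lemma \ref{l:gen}(iii) in all but the last case. Observe that every element of $\F_q$ is a sum of $m$ nonzero elements, since $m \geqs 2$ and $q \geqs 3$.

\emph{Symplectic groups.} Here $M \cong V_0$ as a module for ${\rm Sp}(V_0) \leqs L$. Write $V_0$ as an orthogonal sum of hyperbolic planes in such a way that $\bar u$ has a nonzero component in each. Take $S_0$ to be a direct product of quaternion groups, one for each plane.

\emph{Linear groups with $n \geqs 5$.} Here $M = V_0 \oplus V_0^*$ and $\bar u = (v,f)$ with $v,f \ne 0$. By writing $f(v)$ as a sum of $m$ nonzero scalars, we find a basis of $V_0$ in which all coordinates of $v$ and $f$ are nonzero. Let $S_0$ be the corresponding group of diagonal matrices in $L$ with entries $\pm 1$. Since $n \geqs 5$, it has distinct characters on the $2m$ coordinate axes of $M$.

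\emph{Unitary groups with $n \geqs 5$.} Here $M = V_0$, and $L$ consists of the matrices ${\rm diag}(a,g,a^{-q})$ with $g \in {\rm GU}(V_0)$ and $\det g = a^{q-1}$, acting on $M$ as $a^qg$. By Witt's lemma and the observation above, there is an orthonormal basis of $V_0$ in which all coordinates of $\bar u$ are nonzero. Let $S_0$ be the Sylow $2$-subgroup of the diagonal subgroup of $L$. As $m \geqs 3$, the elements with $a=1$ and entries $\pm 1$ distinguish the coordinate axes. If $a$ generates the Sylow $2$-subgroup of $\F_{q^2}^\times$ and $g = {\rm diag}(a^{q-1},1,\ldots,1)$, then each axis is multiplied by an odd power of $a$, which is not in $\F_q$. So each axis is irreducible over $\F_q$, and $\bar u$ generates $M$.

\emph{Orthogonal groups with $n \geqs 7$.} Here $R$ is the stabilizer of a totally singular $2$-space $F \subset V_1$ and $M = F \otimes V_0$. The group $L \leqs {\rm GL}(F) \times {\rm SO}(V_0)$ contains ${\rm SL}(F)$ and projects onto ${\rm SO}(V_0)$. Write $\bar u = a_1 \otimes v_1 + a_2 \otimes v_2$, where $a_1,a_2$ is a basis of $F$ and $v_1 \ne 0$. It suffices to find a $2$-group $S_1 \leqs {\rm SO}(V_0)$ under which $v_1$ generates $V_0$. For then a Sylow $2$-subgroup $S_0$ of the preimage of $S_1$ in $L$ contains a quaternion subgroup of ${\rm SL}(F)$, so its submodules are the spaces $F \otimes U$ with $U$ invariant under $S_1$.

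Choose $c_3,\ldots,c_m \in \F_q^\times$ so that $V_0$ has Gram matrix ${\rm diag}(1,1,c_3,\ldots,c_m)$. We can arrange that $\sum c_i \ne (v_1,v_1)$. If $q>3$, multiply $c_3$ by a suitable square. If $q=3$, then two of the $c_i$ are equal, since $\Omega_7(3)$ and $\Omega_8^-(3)$ are excluded, and we may negate both. Every nonzero scalar is a sum of two squares, so by Witt's lemma we may assume that $v_1 = (a,b,1,\ldots,1)$ with $(a,b) \ne (0,0)$. Now let $S_1$ consist of the elements of determinant $1$ in the group generated by the sign changes and the transposition of the first two coordinates. Since $m \geqs 3$, its diagonal subgroup distinguishes the axes, so $v_1$ generates $V_0$.

\emph{Linear and unitary groups with $n=4$.} We pass to the quotient $\Omega_6^{\e}(q)$ and use the notation of the previous case, with $\dim V_0 = 2$. Since $u$ is good, $\la v_1,v_2\ra$ is not totally singular, so some $v \in \{v_1,v_2,v_1+v_2\}$ is nonsingular. Let $S_0$ be a quaternion subgroup of ${\rm SL}_2(p) \leqs {\rm SL}(F)$. Then $\la u^{S_0}\ra$ has elements with images $a_1 \otimes v$ and $a_2 \otimes v$, and these do not commute. By Lemma \ref{l:gen}(i), we have $K \leqs \la S,u\ra$ for some Sylow $2$-subgroup $S$ of $\Omega(V_1)$ containing $S_0$.

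As ${\rm L}_4(3)$ is excluded, $V_0$ has $q-\e \geqs 4$ nonsingular $1$-spaces, so some reflection of $V_0$ moves $\la v\ra$. The stabilizer of $V_1$ induces ${\rm O}(V_0)$ on $V_0$. By the Frattini argument, our reflection is therefore induced by a $2$-element $s$ normalizing $S$. Put $H = \la S,s,u\ra$. By Lemma \ref{l:gen}(ii), $H$ contains the Siegel transformation $\tau(a,v) \in Q$ with image $a \otimes v$, for every $a \in F$. Since $s$ has determinant $-1$ on $V_1$, there is a nonzero $a \in F$ with $as \in F$. Then $\tau(a,v)^s = \tau(as,vs)$ lies in $H \cap Q$. Applying $S_0$, we see that the image of $H \cap Q$ contains $F \otimes v + F \otimes vs = M$, and so $H$ is the whole group.
\end{proof}

This proves Proposition \ref{p:B}, and with it Theorem \ref{t:main2}.

\section{Low rank groups}\label{s:small}

It remains to prove Theorem \ref{t:main} for the groups in \eqref{e:list}. The groups ${\rm L}_2(5) \cong {\rm L}_2(4)$, ${\rm L}_2(7) \cong {\rm L}_3(2)$ and ${}^2G_2(3)' \cong {\rm L}_2(8)$ are covered by Proposition \ref{p:even}, so we omit them. By Sylow's theorem, $N_G(P)$ is transitive on those conjugates of a given subgroup which contain $P$.

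\begin{prop}\label{p:low}
Theorem \ref{t:main} holds for ${\rm L}_2(q)$, ${\rm L}_3(q)$ and ${\rm U}_3(q)$ with $q$ odd.
\end{prop}

\begin{proof}
In ${\rm L}_2(11)$, the maximal overgroups of $P$ are two copies of $A_5$ and three dihedral groups of order $12$. Together they contain at most $51$ elements of any given prime order, while each nontrivial class has at least $55$ elements.

In the other cases we work in ${\rm SL}_2(q)$ or ${\rm SL}_3^{\e}(q)$ and choose regular semisimple elements $s$ and $c$ as follows. In ${\rm SL}_2(q)$, let $s$ have order $4$ and let $c$ have order $q \pm 1 \equiv 2 \pmod 4$. In ${\rm SL}_3^{\e}(q)$, let $s$ generate the Sylow $2$-subgroup of a cyclic maximal torus of order $q^2-1$, and let $c$ have order $q^2+\e q+1$. The character tables (see \cite{SF} for dimension $3$) show that the only irreducible characters vanishing on neither $s$ nor $c$ are the trivial character and the Steinberg character ${\rm St}$. By the Frobenius formula, the number of ways to write $x$ as a product of a conjugate of $s$ and a conjugate of $c$ is a positive multiple of
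\[
1 \pm {\rm St}(x)/{\rm St}(1) > 0.
\]
So for some $g$, the group $\la P,x^g\ra$ contains a conjugate of $c$.

By the subgroup lists of Dickson and Mitchell (see \cite[Tables 8.1--8.6]{BHR}), a maximal subgroup of the simple group containing the image of $c$ is the normalizer of $\la c\ra$, a Borel subgroup of ${\rm L}_2(q)$, or one of $A_5 < {\rm L}_2(9)$, ${\rm L}_2(7) < {\rm U}_3(3)$ and $A_7 < {\rm U}_3(5)$. All of these have even index, so none contains $P$.
\end{proof}

\begin{prop}\label{p:ree}
Theorem \ref{t:main} holds for ${}^2G_2(q)$ with $q \geqs 27$.
\end{prop}

\begin{proof}
By \cite{Ward} we have $|N_G(P):P| = 21$ and $|C_G(x)| \leqs q^3$, so $|x^G| > (q-1)q^3$. By \cite{Kleidman}, the maximal subgroups of odd index are $2 \times {\rm L}_2(q)$, a group of order $6(q+1)$ and the subfield subgroups ${}^2G_2(q_0)$, with one class of each. The $q_0$ are distinct powers of $3$ not exceeding $q^{1/3}$, and $|{}^2G_2(q_0)| < q_0^7$. So the union of the maximal overgroups of $P$ has size at most
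\[
21\left(q^3 + 6(q+1) + 2q^{7/3}\right) < 26q^3 < |x^G|. \qedhere
\]
\end{proof}

\begin{prop}\label{p:three}
Theorem \ref{t:main} holds for ${\rm L}_4(3) \cong \Omega_6^+(3)$, $\Omega_7(3)$ and $\Omega_8^-(3)$.
\end{prop}

\begin{proof}
The natural module $V$ has an orthogonal basis $e_1,\ldots,e_n$ of vectors of norm $1$, except that $e_n$ has norm $-1$ if $n$ is even. By comparing orders, we may take $P$ to be monomial. Then $V$ is the sum of pairwise nonisomorphic irreducible $P$-modules, namely $\la e_1,\ldots,e_4\ra$, the plane $\la e_5,e_6\ra$ if $n \geqs 7$, and the remaining coordinate axes. Let $v = e_5$ if $n=6$, and $v = e_7$ otherwise.

Choose $v_0$ of norm $1$ with $v_0x \ne \pm v_0$, and put $c = (v_0,v_0x)$. The $4$-dimensional summand has nonzero vectors of every norm. So there is a vector $w$ of norm $1$ with $(v,w) = c$ and with a nonzero component in every summand other than $\la v\ra$. For $n=7$ we take
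\[
w = (1,1,1,1,1,1,c) \;\mbox{ if $c \ne 0$}, \qquad w = (1,1,1,0,1,0,0) \;\mbox{ if $c=0$}.
\]
By Witt's lemma, we may assume that $vx = w$. A subspace invariant under $H = \la P,x\ra$ is a sum of the above summands, and either it or its orthogonal complement contains $v$ and hence $w$. So $H$ is irreducible.

By \cite{BHR,Atlas}, the only irreducible maximal subgroups of odd index in these three groups are $2^6{:}A_7$ and ${\rm Sp}_6(2)$ in $\Omega_7(3)$. They preserve a set of $7$ or $63$ one-dimensional subspaces, given by an orthogonal frame or a root system of type $E_7$. If $H$ preserved such a set, then the set would contain a $P$-fixed $1$-space. This must be $\la v\ra$, so the set would also contain $\la w\ra$. But the $P$-orbit of $\la w\ra$ has length $64$: all sign patterns occur, on one support if $c \ne 0$ and on eight supports if $c=0$. Hence $H = G$.
\end{proof}

Theorem \ref{t:main} now follows from Theorem \ref{t:main2} and Propositions \ref{p:even}, \ref{p:low}, \ref{p:ree} and \ref{p:three}.

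\end{document}
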